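\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\wi}{\widetilde}
\newcommand{\Cl}{\mathcal C\ell}
\newcommand{\Dl}{\mathcal D\ell}
\newcommand{\Pl}{\mathcal P\ell}
\newcommand{\tCl}{\widetilde{\mathcal C\ell}{}}
\newcommand{\Cp}{\Cl^{\,pos}_F}
\newcommand{\tCp}{\tCl^{\,pos}_F}
\newcommand{\WK}{W\!K_2}
\newcommand{\Ki}{K_2^\infty}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\bf\Large On the elements of infinite height in the wild kernel of a
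number field: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Résumé.} Le théorème de Jaulent et Soriano-Gafiuk qui décrit
$\WK(F)$ et $\Ki(F)$ au moyen des classes positives est en défaut pour certains
corps exceptionnels logarithmiquement imprimitifs. Nous en donnons une preuve
courte hors de cette famille, ainsi qu'une forme corrigée valable pour tout corps
de nombres.\par}
\medskip

{\footnotesize
\noindent{\bf Abstract.} A theorem of Jaulent and Soriano-Gafiuk uses positive
classes to give the 2-ranks of the wild kernel $\WK(F)$ and of its subgroup
$\Ki(F)$ of elements of infinite height, and to decide when the second is a direct
factor of the first. As printed, it is false for some exceptional, logarithmically
imprimitive fields, such as $\Q(\sqrt{31})$, $\Q(\sqrt{34})$ and $\Q(\sqrt{-41})$.
We give a short proof of it outside that family. We also prove the whole statement
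for every number field once positive classes are replaced by the relative
logarithmic classes of $F(i)/F$. The equality criteria of Tate and Hutchinson are
reproved along the way.\par}

\section*{Introduction}

Let $F$ be a number field. The wild kernel $\WK(F)$, on which all Hilbert symbols
vanish, contains the group $\Ki(F)=\bigcap_{n\ge1}K_2(F)^n$. Tate found that these
two finite groups have the same odd part, and Hutchinson \cite{H1,H2} determined
when they are equal. Jaulent \cite{J1} expressed the $\ell$-rank of $\WK(F)$ by
logarithmic classes when $\mu_{2\ell}\subset F$. Positive classes were introduced
in \cite{JS1} to remove this hypothesis for $\ell=2$.

Write ${}^\ell A=A/A^\ell$. In the terminology recalled in Sections 1 and 2, the
main theorem of Jaulent and Soriano-Gafiuk \cite{JS2} makes four assertions.
\begin{itemize}
\item[(a)] The index $(\WK(F):\Ki(F))$ is 2 if $F$ is exceptional and
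logarithmically imprimitive, and is 1 otherwise.
\item[(b)] If $F$ is not exceptional, then ${}^2\WK(F)\simeq{}^2\tCl_F$.
\item[(c)] If $F$ is exceptional, then ${}^2\WK(F)\simeq{}^2\Cp$ and
${}^2\Ki(F)\simeq{}^2\tCp$.
\item[(d)] When the index is 2, $\Ki(F)$ is a direct factor of $\WK(F)$ if and
only if $\tCp$ is a direct factor of $\Cp$. If they are not direct factors, the
four groups have the same 2-rank.
\end{itemize}

\emph{This statement cannot be proved in full, because \textup{(c)} and
\textup{(d)} are false for some fields where the index is~2.} Section 5 refutes
both isomorphisms in (c) and both implications in (d). The tables later published
in \cite{C1,C2} already contain data incompatible with them, but we know of no
corrected criterion.

We prove (a) and (b) as they stand. We prove all of (c) when the index is 1, and
its first isomorphism whenever $F$ is logarithmically signed. Finally we prove (c)
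and (d) without restriction for another group, $\Cl_{E/F}$, in place of $\Cp$.

The proof in \cite{JS2} takes as given Tate's equality, Hutchinson's results on
the index and on the image of the transfer, and the isomorphisms of \cite{J1,JS1}.
We use none of these. We work in a single finite abelian extension $L/F$ of
exponent $\ell$. The group ${}^\ell\WK(F)$ is a hyperplane of $\Gal(L/F)$, and one
application of Chebotarev's theorem shows that the image of $\Ki(F)$ is the
subgroup fixing $L\cap F(\mu_{\ell^\infty})$. The parts of the original theorem
listed above follow at once. The corrected criterion needs one further symbol
computation.

Two of the ideas are borrowed. Lemma \ref{phi} is a Galois formulation of the
classical argument with the symbols $\{\zeta,x\}$, which goes back to
\cite[\S6]{Ta} for the tame kernel and underlies \cite{J1,JS1}. Extracting a square
root of $\{-1,x\}$ when $x$ is a norm from $F(i)$, and using relative classes of
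$F(i)/F$, are familiar from work on the 4-rank of the tame kernel
(cf.\ \cite{Ko}).

\section{Reminders on places and Hilbert symbols}

Complex places play no role, and ``place'' will mean non-complex place. Let $F^c$
and $F_\p^c$ be the cyclotomic $\Z_2$-extensions of $F$ and of its completion
$F_\p$, with $F_\p^c=F_\p$ for real $\p$. Let $F_1$ be the first layer of $F^c/F$.
Put $E=F(i)$ and $E_1=EF_1$.

\begin{Def}[cf.\ \cite{JS2}]
The field $F$ is \emph{exceptional} if $i\notin F^c$. A place $\p$ is
\emph{logarithmically signed} if $i\notin F_\p^c$, and \emph{primitive} if it does
not split in $F_1$. We write $PLS$ for the set of logarithmically signed places.
The field $F$ is \emph{logarithmically signed} if $PLS\neq\emptyset$, and
\emph{logarithmically primitive} if $PLS$ contains a primitive place.
\end{Def}

For a prime $\ell$, let $\mu_F$ and $\mu_\p$ be the groups of roots of unity of
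$\ell$-power order in $F$ and $F_\p$, and let $m$ and $m_\p$ be their orders. If
$\omega_\p$ is the local reciprocity map, the Hilbert symbol is
\[
(a,b)_\p=\omega_\p(b)\bigl(a^{1/m_\p}\bigr)\big/a^{1/m_\p}\in\mu_\p .
\]
These symbols define a map $h=(h_\p)$ from $K_2(F)$ to $S=\bigoplus_\p\mu_\p$. Let
$K$, $W$, $D$ be the $\ell$-primary parts of $K_2(F)$, $\WK(F)$, $\Ki(F)$. Besides
class field theory and the formal properties of the transfer (projection formula
and base change), we use three classical theorems.

\begin{itemize}
\item[(G)] (Garland \cite{Ga}.) The group $K_2(F)$ is torsion and $\WK(F)$ is
finite. Hence $D=W\cap K^q$ for every large enough power $q$ of $\ell$.

\item[(M)] (Moore; see \cite[Theorems 16.1 and A.14]{Mi}.) The sequence
\[
1\to W\to K\xrightarrow{\ h\ }S\xrightarrow{\ \pi\ }\mu_F\to1,
\qquad \pi(s)=\prod_\p s_\p^{m_\p/m},
\]
is exact. The kernel of the Hilbert symbol of maximal order on $K_2(F_\p)$ is
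divisible, so extension of scalars preserves wild kernels.

\item[(T)] (Tate \cite[Theorems 5.1 and 6.1]{Ta}.) Suppose that $F$ contains a
root of unity $\zeta$ of order $\ell$. Then the $\ell$-torsion subgroup $K[\ell]$
equals $\{\zeta,F^\times\}$, and the norm residue map embeds ${}^\ell K_2(F)$ in
the Brauer group of $F$. By the Hasse principle for the Brauer group, it follows
that $W\subset K^\ell$.
\end{itemize}

When $\mu_\ell\subset F$, we put $F'=F(\mu_{\ell m})$ and
$F'_\p=F_\p(\mu_{\ell m_\p})$. These are cyclic of degree $\ell$ over $F$ and
$F_\p$ respectively.

Now take $\ell=2$. Then $F'=E$ if $F$ is exceptional, and $F'=F_1$ if not.
Similarly,
\begin{equation}\label{loc}
F'_\p=\begin{cases}
F_\p(i)&\text{if }\p\in PLS,\\
\text{the first layer of }F_\p^c=F_\p(\mu_{2^\infty})&\text{if }\p\notin PLS.
\end{cases}
\end{equation}

\begin{Lem}\label{prim}
Let $F$ be exceptional. For a place $\p$, the following are equivalent:
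\textup{(1)} $\p$ is logarithmically signed and primitive; \textup{(2)} the
biquadratic extension $E_1/F$ has local degree $4$ at $\p$; \textup{(3)}
$E_1\not\subset F'_\p$.
\end{Lem}

\begin{proof}
If $\p\notin PLS$, then $E_1F_\p/F_\p$ has exponent at most 2 and lies in the
$\Z_2$-extension $F_\p^c$. It therefore lies in $F'_\p$, and all three conditions
fail. If $\p\in PLS$, then $F'_\p=F_\p(i)$ is linearly disjoint from $F_1F_\p$, and
each condition says that $F_1\not\subset F_\p$.
\end{proof}

When $i\in F_\p$, we normalize the \emph{logarithmic valuation}
$\wi v_\p:F_\p^\times\to\Z_2$ by requiring that $\omega_\p(x)$ act on
$\mu_{2^\infty}$ with exponent $(1+m_\p)^{\wi v_\p(x)}$. Since
$(1+m_\p)^a\equiv1+am_\p \pmod{m_\p^2}$, we obtain the explicit formula of
\cite{J1}:
\begin{equation}\label{expl}
(\xi,x)_\p=\xi^{\,\wi v_\p(x)}\qquad(\xi\in\mu_\p).
\end{equation}

\section{Complements on positive and relative classes}

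Let $F^{lc}$ be the largest abelian pro-2-extension of $F$ whose completion at
every $\p$ lies in $F_\p^c$. The \emph{logarithmic class groups} of \cite{J2} are
\[
\Cl_F=\Gal(F^{lc}/F)\quad\text{and}\quad\tCl_F=\Gal(F^{lc}/F^c).
\]
They are finitely generated over $\Z_2$, because $F^{lc}/F$ is unramified
outside~2, and $\Cl_F\simeq\tCl_F\oplus\Z_2$. We shall not need the conjectured
finiteness of $\tCl_F$.

Let $P$ be the largest abelian pro-2-extension of $F$ whose completion at $\p$ lies
in $F_\p(i)$ for $\p\in PLS$, and in $F_\p^c$ for $\p\notin PLS$. It contains $E$,
and it equals $F^{lc}$ if $PLS=\emptyset$. The idèle groups denoted in \cite{JS2} by
$\mathcal J_F^{pos}\mathcal R_F$, $\mathcal J_F^*$ and $\wi{\mathcal J}_F^*$ are the
norm groups of $P$, $E$ and $E^c$. So for exceptional $F$, the group of
\emph{positive classes} and its subgroup of degree zero are
\[
\Cp=\Gal(P/E)\quad\text{and}\quad\tCp=\Gal(P/P\cap E^c).
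\]

For the rest of this section $F$ is exceptional. Let $\Delta=\Gal(E/F)$, and denote
conjugation by a bar. Class field theory gives $\Cl_E=\Dl_E/\Pl_E$, where
$\Dl_E=\bigoplus_\PP\Z_2\,\PP$ and $\Pl_E$ is spanned over $\Z_2$ by the divisors
$\sum_\PP\wi v_\PP(\alpha)\,\PP$ with $\alpha\in E^\times$. The \emph{degree} is the
resulting surjection $\Dl_E\to\Gal(E^c/E)\simeq\Z_2$. It sends $\PP$ to the
automorphism with exponent $1+m_\PP$, which generates the decomposition group of
$\PP$. Thus $\deg\PP=\deg\bar\PP$, and $\deg\PP$ is odd exactly when $\PP$ does not
split in $E_1$.

\begin{Def}
The group of \emph{relative logarithmic classes} is
\[
\Cl_{E/F}=\Dl_E\big/\bigl(\Dl_E^{\,\Delta}+\Pl_E\bigr).
\]
Its subgroup of degree zero $\tCl_{E/F}$ is the image of $\tCl_E$.
\end{Def}

The invariant divisors are spanned by the sums $\PP+\bar\PP$, whose degrees span
$2\Z_2$, and by the places with $\PP=\bar\PP$. By Lemma \ref{prim}, one of the latter
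has odd degree if and only if $F$ is logarithmically primitive. Therefore
\begin{equation}\label{ind}
(\Cl_{E/F}:\tCl_{E/F})=
\begin{cases}1&\text{if $F$ is logarithmically primitive,}\\
2&\text{otherwise.}\end{cases}
\end{equation}

Let $\Sigma$ be the set of places of $F$ that split in $E$. Choose a place $\PP$
above each $\p\in\Sigma$, and use it to embed $E$ in $F_\p$. The chosen places form
a basis of $\Dl_E/\Dl_E^{\,\Delta}$, so
\begin{equation}\label{pres}
\Cl_{E/F}=\Z_2^{(\Sigma)}\big/\,\Z_2\,d(E^\times),\qquad
d(\alpha)=\bigl(\wi v_\p(\alpha/\bar\alpha)\bigr)_{\p\in\Sigma}.
\end{equation}
In the imprimitive case, the class of $b=(b_\p)$ lies in $\tCl_{E/F}$ if and only if
the sum of the $b_\p$ over the primitive $\p\in\Sigma$ is even.

\section{Statement of the main theorem}

\begin{Th}\label{main}
Let $F$ be a number field. The subgroup $\Ki(F)$ has index $2$ in $\WK(F)$ if $F$
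is exceptional and logarithmically imprimitive. In all other cases the two groups
are equal. Moreover:
\begin{itemize}
\item[(i)] If $F$ is not exceptional, then canonically
\[
{}^2\Ki(F)={}^2\WK(F)\simeq{}^2\tCl_F .
\]

\item[(ii)] If $F$ is logarithmically signed, then canonically
\[
{}^2\WK(F)\simeq{}^2\Cp .
\]
If $F$ is logarithmically primitive, then also $\tCp=\Cp$, so that
${}^2\Ki(F)\simeq{}^2\tCp$. If $F$ is exceptional but not logarithmically signed,
then ${}^2\WK(F)$ is canonically the image of $\Cp$ in ${}^2\Cl_F$, and has the
same dimension as ${}^2\tCl_F$.

\item[(iii)] For every exceptional $F$ there are isomorphisms, the first of them
canonical,
\[
{}^2\WK(F)\simeq{}^2\Cl_{E/F}\quad\text{and}\quad
{}^2\Ki(F)\simeq{}^2\tCl_{E/F}.
\]
If $F$ is also logarithmically imprimitive, then $\Ki(F)$ is a direct factor of
$\WK(F)$ if and only if $\tCl_{E/F}$ is a direct factor of $\Cl_{E/F}$. More
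precisely, exactly one of the following holds:
\begin{itemize}
\item $\Cl_{E/F}\simeq\tCl_{E/F}\oplus\Z/2\Z$ and
$\WK(F)\simeq\Ki(F)\oplus\Z/2\Z$;
\item the four groups have the same $2$-rank.
\end{itemize}
\end{itemize}
\end{Th}

\begin{Rem}
The index formula, (i) and (ii) are the parts of \cite[Théorème 1]{JS2} that we
retain, together with the right form of its first isomorphism when $PLS$ is empty.
Part (iii) is (c) and (d) with relative classes in place of positive ones.
\end{Rem}

\section{Proof of the main theorem}

We begin with any prime $\ell$, and assume that $F$ contains a root of unity $\zeta$
of order $\ell$. Let $L$ be the largest abelian extension of $F$ whose completion at
every $\p$ lies in $F'_\p$.

On the idèle group $J$ of $F$, consider the map
\[
\lambda:J\to S[\ell]=\bigoplus_\p\mu_\ell,\qquad
\lambda(x)=\bigl((\zeta,x_\p)_\p\bigr)_\p .
\]
Its $\p$-component is the norm residue character of $F'_\p/F_\p$. So $\lambda$ is
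onto, and $F^\times\ker\lambda$ is the norm group of $L$. The Artin map thus induces
a surjection
\[
\rho:S[\ell]\to\Gal(L/F)\quad\text{with kernel }\lambda(F^\times),
\]
which sends the factor of index $\p$ onto the decomposition group of $\p$. If
$\eta^m=\zeta$, then $F'=F(\eta)$, and the Artin symbol of $x$ multiplies $\eta$ by
$\pi(\lambda(x))$. Hence $F'\subset L$, and $\rho(e)$ fixes $F'$ if and only if
$\pi(e)=1$.

\begin{Lem}\label{phi}
The rule $\varphi(y^\ell)=\rho(h(y))$ defines an isomorphism
$\varphi:W/W^\ell\to\Gal(L/F')$.
\end{Lem}

\begin{proof}
Let $Y=h^{-1}(S[\ell])=\{y\in K: y^\ell\in W\}$. The map $Y\to W/W^\ell$,
$y\mapsto y^\ell$, is onto by (T), and its kernel is $W\cdot K[\ell]$. The map
$\rho h:Y\to\Gal(L/F')$ is onto by (M). Its kernel is also $W\cdot K[\ell]$, because
$\ker\rho=\lambda(F^\times)=h(K[\ell])$ by (T).
\end{proof}

\begin{Lem}\label{cheb}
Let $L_0=L\cap F(\mu_{\ell^\infty})$. Then $\varphi(D)=\Gal(L/L_0)$, and so
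\[
W/DW^\ell\simeq\Gal(L_0/F').
\]
\end{Lem}

\begin{proof}
Fix a power $q$ of $\ell$ such that $L_0\subset F(\mu_q)$ and $D=W\cap K^q$.

Let $w\in D$, and write $w=z^{q\ell}$. Then $\varphi(w)=\rho(h(z)^q)$, and $h(z)^q$
is supported on places with $m_\p>q$. These places split completely in $L_0$, so
$\varphi(w)$ fixes $L_0$.

Conversely, let $g\in\Gal(L/L_0)$. It extends to an automorphism of
$L(\mu_{\ell mq})$ that fixes $\mu_{\ell mq}$. By Chebotarev's theorem, this
automorphism is the Frobenius of an unramified finite place $\p$. Then $\ell mq$
divides $m_\p$, and $g=\rho(e)$ for some $e\in\mu_\ell\subset\mu_\p$. Write
$e=s^{mq}$ with $s\in\mu_\p$. Since $\pi(s^m)=1$, (M) gives $s^m=h(z)$ for some
$z\in K$. Now $h(z^q)=e$, so $z^{q\ell}$ lies in $W\cap K^q=D$, and
$\varphi(z^{q\ell})=g$.
\end{proof}

\noindent{\bf The index.} Suppose that $F(\mu_{\ell^\infty})/F$ is procyclic, that
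is, $\ell$ is odd or $F$ is not exceptional. As $L/F$ has exponent $\ell$, we get
$L_0=F'$. Then $W=DW^\ell$ by Lemma \ref{cheb}, and $W=D$ because $W$ is a finite
$\ell$-group.

Now let $F$ and $\ell$ be arbitrary. The preceding case applies to $F(\mu_{2\ell})$,
of degree $n$ say over $F$. Extension of scalars followed by transfer is the $n$-th
power map, and any homomorphism preserves infinite height. Hence $W^n\subset D$. For
odd $\ell$, $n$ is prime to $\ell$, so $W=D$.

From now on $\ell=2$. We have just seen that $W^2\subset D$. For exceptional $F$,
Lemma \ref{cheb} therefore reads
\[
W/D\simeq\Gal(L_0/E),\qquad\text{where } E\subset L_0\subset E_1 .
\]
By Lemma \ref{prim} and the definition of $L$, we have $E_1\subset L$ if and only if
$F$ is logarithmically imprimitive. This proves the index formula.

\medskip
\noindent{\bf Parts (i) and (ii).} By \eqref{loc}, $L$ is the largest subextension
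of exponent 2 of $P/F$. So $\Gal(L/F)={}^2\Gal(P/F)$.

If $PLS=\emptyset$, this group is ${}^2\Cl_F\simeq{}^2\tCl_F\oplus\Z/2\Z$. Its
hyperplane $\Gal(L/F')$ is ${}^2\tCl_F$ when $F'=F_1$, and is the image of $\Cp$
when $F'=E$. Lemma \ref{phi} gives (i) and the last assertion of (ii).

If $\p\in PLS$, its decomposition group in $\Gal(P/F)$ has order 2 and acts
nontrivially on $E$. It is thus a complement to $\Cp$, and $\Gal(L/E)={}^2\Cp$.
Lemma \ref{phi} gives the first assertion of (ii). If $F$ is logarithmically
primitive, then $E_1\not\subset P$. Hence $P\cap E^c=E$, which means $\tCp=\Cp$.

\medskip
\noindent{\bf Part (iii).} Let $F$ be exceptional, and abbreviate $C=\Cl_{E/F}$,
$\wi C=\tCl_{E/F}$. For $b\in\Z_2^{(\Sigma)}$ and $\xi\in\mu_4$, let $\xi^b\in S$
have components $\xi^{b_\p}$ on $\Sigma$ and $1$ elsewhere.

\begin{Lem}\label{psi}
The rule $\psi(b)=\rho((-1)^b)$ defines a canonical isomorphism
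$\psi:{}^2C\to\Gal(L/E)$. If $F$ is logarithmically imprimitive, then
\[
\psi(\wi C)=\varphi(D)\quad\text{and}\quad\psi(C[2])=\varphi(W[2]).
\]
\end{Lem}

\begin{proof}
The places outside $\Sigma$ are those with $m_\p=2$, and at these places
$(-1,x)_\p$ is the norm residue character of $E/F$. The reciprocity law and Hasse's
norm theorem give the exact sequence
\[
1\to F^\times/NE^\times\to\bigoplus_{\p\notin\Sigma}\{\pm1\}
\xrightarrow{\ \pi\ }\{\pm1\}\to1 .
\]
So every element of $S[2]\cap\ker\pi$ is congruent modulo $\lambda(F^\times)$ to one
supported on $\Sigma$. Also, $\lambda(x)$ is supported on $\Sigma$ if and only if
$x=N\alpha$ for some $\alpha\in E^\times$, and then $\lambda(x)=(-1)^{d(\alpha)}$ by
\eqref{expl}. In view of \eqref{pres}, $\psi$ is well defined and bijective. Another
choice of $\PP$ above $\p$ only changes the sign of $b_\p$, so $\psi$ is canonical.

Suppose now that $F$ is logarithmically imprimitive, so that $L_0=E_1$. The image
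under $\psi$ of the basis vector at $\p\in\Sigma$ generates the decomposition group
of $\p$. It therefore acts nontrivially on $E_1$ exactly when $\p$ is primitive.
Hence $\psi(\wi C)=\Gal(L/E_1)=\varphi(D)$.

For $\alpha\in E^\times$, put $y_\alpha=\Tr_{E/F}\{i,\alpha\}$. We claim that
\[
y_\alpha^2=\{-1,N\alpha\}\quad\text{and}\quad h(y_\alpha)=i^{\,d(\alpha)}.
\]
The first equality is the projection formula. For $\p\in\Sigma$, the image of
$y_\alpha$ in $K_2(F_\p)$ is $\{i,\alpha\}\{-i,\bar\alpha\}=\{i,\alpha/\bar\alpha\}$,
and \eqref{expl} applies. For $\p\notin\Sigma$, that image is the transfer of
$\{i,\alpha\}$ from $F_\p(i)=F'_\p$. This field contains $E_1\supset\mu_8$ by
Lemma \ref{prim}, so the image is a square. As $m_\p=2$, we get $h_\p(y_\alpha)=1$,
and the claim follows.

Consequently, whenever $d(\alpha)=2b$, the symbol $\{-1,N\alpha\}$ lies in $W[2]$,
the class of $b$ lies in $C[2]$, and
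\[
\varphi(\{-1,N\alpha\})=\rho(h(y_\alpha))=\rho((-1)^b)=\psi(b).
\]
Every element of $W[2]$ arises in this way. Indeed, by (T) it is $\{-1,x\}$ with
$\lambda(x)=1$, so $x=N\alpha$ with $d(\alpha)$ even. Every class in $C[2]$ arises
too, because $\Z_2\,d(E^\times)=d(E^\times)+2\Z_2\,d(E^\times)$.
\end{proof}

The first isomorphism in (iii) is $\psi^{-1}\varphi$. If $F$ is logarithmically
primitive, then $D=W$ and $\wi C=C$ by \eqref{ind}, and nothing remains to be proved.

Otherwise both subgroups have index 2. Let $A$ be a finitely generated
$\Z_2$-module and $B$ a submodule of index 2, and write
$\rk A=\dim{}^2A=\operatorname{rank}_{\Z_2}A+\dim A[2]$. If $A[2]\not\subset B$,
then $A=B\oplus\Z/2\Z$ and $\rk B=\rk A-1$. If $A[2]\subset B$, then $B$ is not a
direct factor and $\rk B=\rk A$. Since $D\supset W^2$ and $\wi C\supset2C$,
Lemma \ref{psi} shows that $W[2]\subset D$ if and only if $C[2]\subset\wi C$. So the
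pairs $(W,D)$ and $(C,\wi C)$ fall into the same case. As $\rk W=\rk C$, this
proves (iii).\qed

\section{Counterexamples to the original statement}

We keep $\ell=2$. At a finite place, $F'_\p$ is generated by the square root of a
unit. So $L$ is generated by square roots of elements of $F$ whose valuations are
all even. If $F$ has signature $(r_1,r_2)$ and ideal class group $\mathrm{Cl}(F)$,
Lemma \ref{phi} gives
\begin{equation}\label{bound}
\rk W\le r_1+r_2-1+\rk\mathrm{Cl}(F).
\end{equation}

For $F=\Q(\sqrt a)$ with $a=31$ or $34$, we also need the order of $W$. The
Birch--Tate formula is a theorem for real abelian fields (\cite{Wi}; for the prime 2
see also \cite{RW} and its appendix). Combined with Siegel's formula (see
\cite{Za}), it gives
\[
|K_2(\mathcal O_F)|=24\,\zeta_F(-1)=\frac{24}{60}\sum_{k\in\Z,\ k^2<a}\sigma_1(a-k^2).
\]
The two sums are
\begin{align*}
a=31:&\quad 32+2(72+40+36+24+12)=400,\\
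a=34:&\quad 54+2(48+72+31+39+13)=460,
\end{align*}
so the orders are $160=2^5\cdot5$ and $184=2^3\cdot23$. Each field has a single
dyadic place $\q$. By (M) and the surjectivity of the tame symbol, $W$ has index
$2^{r_1}m_\q/m=2m_\q$ in the 2-part of $K_2(\mathcal O_F)$.

\begin{Ex}[$\tCp$ is a direct factor, but $\Ki(F)$ is not]
Let $F=\Q(\sqrt{31})$. Here $F_\q=\Q_2(i)$, so $PLS$ consists of the two real
places, and $F$ is exceptional and logarithmically imprimitive. We have
$E^c\subset P$. Hence $\Cp/\tCp\simeq\Z_2$, and $\tCp$ is a direct factor of $\Cp$.

On the other hand $|W|=32/8=4$, and $W$ is cyclic by \eqref{bound}, since $F$ has
class number 1. Its subgroup $D$ of index 2 is therefore not a direct factor.
\end{Ex}

\begin{Ex}[$\Ki(F)$ is a direct factor, but $\tCp$ is not]
Let $F=\Q(\sqrt{34})$. Here $F_\q=\Q_2(\sqrt2)$, so $\q$ is logarithmically signed
and splits in $F_1=F(\sqrt2)$. Again $F$ is exceptional and logarithmically
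imprimitive. We have $|W|=8/4=2$, so $D=1$ is a direct factor.

The narrow class group of $F$ is cyclic of order 4. Let $H$ be its class field. The
ideal $\q$ has the totally positive generator $6+\sqrt{34}$, so it splits completely
in $H$. Hence $H\subset P$ and $H\cap E=F$. The decomposition group of $\q$ in
$\Gal(P/F)$ has order 2, and its fixed field is unramified at all finite places.
Thus $P=HE$ and $\Cp\simeq\Z/4\Z$.

The field $P$ contains $E_1$. It does not contain the next layer $F(\mu_{16})$ of
$E^c$, whose local degree at $\q$ is 4. So $\tCp$ has order 2 and is not a direct
factor. Moreover ${}^2\tCp\ne1$ while ${}^2\Ki(F)=1$, which refutes the second
isomorphism in (c).
\end{Ex}

\begin{Ex}[the first isomorphism in (c) fails]
Let $F=\Q(\sqrt{-41})$. This field is exceptional and its dyadic completion is
$\Q_2(i)$, so $PLS=\emptyset$. Its class group is cyclic of order 8, and
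\eqref{bound} gives $\rk W\le1$.

Let $H/F$ be the unramified cyclic extension of degree 4. Its only quadratic
subextension is the genus field $E$. The dyadic prime is ramified over $\Q$, so its
class has order at most 2 and it splits completely in $H$. Hence $HF_1\subset P$,
and $\Cp$ maps onto $\Gal(HF_1/E)\simeq(\Z/2\Z)^2$. So $\rk\Cp\ge2$.
\end{Ex}

\begin{Rem}
The published tables for imaginary quadratic fields show the same phenomena. In
\cite{C1}, the discriminant $-68$ has $\WK(F)\simeq\Z/4\Z$ and no logarithmically
signed dyadic place, as in Example 1. The discriminant $-164$ of Example 3 has
$\WK(F)\simeq\Z/2\Z$. In \cite{C2}, the discriminant $-248$ has
$\WK(F)\simeq\Z/2\Z$ and $\Cp\simeq\Z/4\Z$, as in Example 2.
\end{Rem}

\begin{Rem}
By Lemma \ref{cheb}, $\Ki(F)$ and $\tCp$ do have the same image in $\Gal(L/E)$. The
argument of \cite[\S4]{JS2} concludes that $\Ki(F)$ is a direct factor from the fact
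that this image is a hyperplane. But every subgroup of index 2 has a hyperplane as
its image modulo squares. Splitting depends on the elements of order 2, and these
are what Lemma \ref{psi} compares.
\end{Rem}

\end{document}
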